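\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ext}{\partial_{\mathrm e}}

\begin{document}

\title{The Jordan decomposition gives a short proof that\\
compatibility characterizes the Choquet simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Kuramochi, due to Pl\'avala in finite dimensions, states that a
compact convex set $K$ is a Choquet simplex exactly when its $2$-outcome
measurements are pairwise compatible. We give a short self-contained proof.
The main implication takes one Hahn--Banach extension and one inequality, which
shows that the positive part in a Jordan decomposition of a functional $\phi$
is the least upper bound of $\phi$ and $0$. We also recover Kuramochi's
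characterization of Bauer simplexes when the space of continuous affine
functions on $K$ has a predual.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Let $K$ be a nonempty compact convex set in a real locally convex Hausdorff
space $V$. We write $A(K)$ for the Banach space of continuous affine functions
$K\to\R$, with the supremum norm and the pointwise order, and $e$ for the
constant function $1$. An \emph{effect} is an element $a\in A(K)$ with
$0\le a\le e$, and a \emph{$2$-outcome measurement} is a pair $(a,e-a)$ in which
$a$ is an effect. The measurements $(a,e-a)$ and $(b,e-b)$ are
\emph{compatible} if there are $h_{ij}\ge0$ in $A(K)$ $(i,j=1,2)$ with
\begin{equation}\label{eq:joint}
\begin{aligned}
 h_{11}+h_{12}&=a, &\qquad h_{21}+h_{22}&=e-a,\\
 h_{11}+h_{21}&=b, & h_{12}+h_{22}&=e-b.
\end{aligned}
\end{equation}

Pl\'avala \cite{Plavala} used maximal faces to prove that every
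finite-dimensional $K$ other than a simplex carries two incompatible $2$-outcome
measurements, and asked for an easier route from compatibility to the Riesz
decomposition property. The obstacle is that \eqref{eq:joint} refines only
decompositions of $e$; rescaling a general decomposition leads to measurements
with three outcomes \cite{Lami}. Kuramochi \cite{Kuramochi} proved the result
for every $K$, and we know of no other proof in that generality. That proof
first transfers compatibility to the bidual $A(K)^{**}$ by weak$*$
approximation. It obtains the Riesz decomposition property there from monotone
completeness, a maximality argument and a lemma on orthogonal elements. It then
deduces that the bidual is a lattice, and returns to $A(K)^*$ through the duality
between AM- and AL-spaces.

The aim of this note is to replace all of these steps by the Jordan decomposition
of a functional (Lemma~\ref{lem:jordan}) and the one-line estimate
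\eqref{eq:key}. The main theorem is the following.

\begin{theorem}[{\cite[Theorem~1]{Kuramochi}}]\label{thm:1}
The set $K$ is a Choquet simplex if and only if every two $2$-outcome
measurements on $A(K)$ are compatible.
\end{theorem}

As in \cite{Kuramochi}, \emph{Choquet simplex} means that the Banach dual
$A(K)^*$ is a lattice, where $\phi\le\psi$ if $\phi(f)\le\psi(f)$ for all
$f\ge0$.

In \cite{Kuramochi}, Theorem~\ref{thm:1} is derived from a second theorem. We do
not need that theorem as an intermediate step, and obtain it afterwards.

\begin{theorem}[{\cite[Theorem~2]{Kuramochi}}]\label{thm:2}
If $A(K)$ is isometrically isomorphic to the dual of a Banach space, then the
following are equivalent.
\begin{enumerate}[(i)]
\item $K$ is a Bauer simplex.
\item $K$ is a Choquet simplex.
\item Every two $2$-outcome measurements on $A(K)$ are compatible.
\end{enumerate}
\end{theorem}

A \emph{Bauer simplex} is a Choquet simplex whose set $\ext K$ of extreme points
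is closed. This agrees with the definition by boundary measures used in
\cite{Kuramochi}: by the Choquet--Meyer theorem, $K$ is a Choquet simplex if and
only if each of its points is the barycenter of exactly one boundary probability
measure \cite[Section~II.3]{Alfsen}.

Every order-unit Banach space is isometrically and unitally order isomorphic to
$A(K)$, with $K$ its state space \cite[Theorem~II.1.8]{Alfsen}. The two theorems
therefore include their order-unit formulations
\cite[Theorems~3 and~4]{Kuramochi}.

Section~\ref{sec:prel} proves two classical lemmas, and Section~\ref{sec:proof}
proves the theorems. Our contribution is the proof of the ``if'' part of
Theorem~\ref{thm:1}, which uses only Lemma~\ref{lem:jordan}. The ``only if''
part rests, as in \cite{Kuramochi}, on a standard property of simplexes. That
property is quoted there and proved here (Lemma~\ref{lem:interp}).

\section{Preliminary}\label{sec:prel}

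From now on $E=A(K)$. We write $f<g$ if $f(x)<g(x)$ for all $x\in K$; by
compactness, $g-f\ge\delta e$ then holds for some $\delta>0$. A positive linear
functional $\psi$ on $E$ is bounded, with $\|\psi\|=\psi(e)$. In particular, if
such a $\psi$ is nonzero and $f<g$, then $\psi(g-f)>0$.

The first lemma is a form of the Jordan decomposition of Grosberg and Krein
\cite{GK}; see also \cite[II.1.15]{Alfsen}. It holds for every $K$.

\begin{lemma}\label{lem:jordan}
For each $\phi\in E^*$ there is $\mu\in E^*$ such that
\[
 \mu\ge0,\qquad \mu\ge\phi,\qquad \mu(e)=\sup_{0\le a\le e}\phi(a).
\]
\end{lemma}

\begin{proof}
The function $p(f,g)=\|\phi\|\sup_{x\in K}\max\{f(x),g(x)\}$ is sublinear on
$E\times E$, and $\phi(f)\le p(f,-f)$. The Hahn--Banach theorem extends
$(f,-f)\mapsto\phi(f)$ to a linear functional $(f,g)\mapsto\mu(f)+\nu(g)$
dominated by $p$. Then $\mu-\nu=\phi$, and $\mu,\nu\ge0$ because $p(f,g)\le0$
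for $f,g\le0$. Also $\mu(e)+\nu(e)=\|\phi\|$, because
$p(e,e)=\|\phi\|=-p(-e,-e)$. The effects are the functions $(e+f)/2$ with
$\|f\|\le1$, so
\[
 \mu(e)=\tfrac12\bigl(\phi(e)+\|\phi\|\bigr)=\sup_{0\le a\le e}\phi(a).\qedhere
\]
\end{proof}

The second lemma is the Riesz interpolation property of a simplex. It is
contained in theorems of And\^o \cite{Ando} and Edwards \cite{Edwards}; see also
\cite{AE} and \cite[Section~II.3]{Alfsen}. We follow the usual method of
separation and successive approximation.

\begin{lemma}\label{lem:interp}
Suppose that $E^*$ is a lattice. If $f_1,\dots,f_m,g_1,\dots,g_n\in E$
$(m,n\ge1)$ satisfy $f_i\le g_j$ for all $i,j$, then some $c\in E$ satisfies
$f_i\le c\le g_j$ for all $i,j$.
\end{lemma}

\begin{proof}
We first prove the version with $<$ in both hypothesis and conclusion. If no $c$
exists, the affine subspace
\[
 L=\{(c-f_1,\dots,c-f_m,\;g_1-c,\dots,g_n-c) : c\in E\}
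\]
of $E^{m+n}$ misses the open convex cone of tuples of strictly positive
functions. Hence some nonzero continuous functional
$(\alpha_1,\dots,\alpha_m,\beta_1,\dots,\beta_n)$ is nonnegative on this cone and
nonpositive on $L$. It follows that
\[
 \alpha_i,\beta_j\ge0,\qquad \sum_i\alpha_i=\sum_j\beta_j,\qquad
 \sum_j\beta_j(g_j)-\sum_i\alpha_i(f_i)\le0 .
\]
In a vector lattice, two finite families of positive elements with the same sum
have a common refinement. Thus there are $\gamma_{ij}\ge0$ in $E^*$ with
$\sum_j\gamma_{ij}=\alpha_i$ and $\sum_i\gamma_{ij}=\beta_j$. (For $m=n=2$ take
$\gamma_{ii}=\alpha_i\wedge\beta_i$, $\gamma_{12}=\alpha_1-\gamma_{11}$ and
$\gamma_{21}=\beta_1-\gamma_{11}$; induction gives the general case.) We obtain
$\sum_{i,j}\gamma_{ij}(g_j-f_i)\le0$. This is impossible, since $f_i<g_j$ and
the $\gamma_{ij}$ are not all zero.

Now assume only $f_i\le g_j$. We construct $c_0,c_1,\ldots\in E$ with
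\begin{equation}\label{eq:approx}
 f_i-2^{-k}e<c_k<g_j+2^{-k}e\qquad\text{for all }i,j.
\end{equation}
The strict version gives $c_0$. Given $c_k$, put $\delta=2^{-k-1}$. By
\eqref{eq:approx}, each of the functions $f_i-\delta e$ and $c_k-\delta e$ lies
strictly below each of the functions $g_j+\delta e$ and $c_k+\delta e$. Choose
$c_{k+1}$ strictly between these two families. Then \eqref{eq:approx} holds for
$k+1$, and $\|c_{k+1}-c_k\|\le2^{-k-1}$. So $(c_k)$ converges in $E$, and its
limit is the required $c$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:1} and \ref{thm:2}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
\emph{The ``if'' part.} Let $\phi\in E^*$ and take $\mu$ from
Lemma~\ref{lem:jordan}. We show that $\mu$ is the least upper bound of $\phi$
and $0$. Let $\rho\in E^*$ satisfy $\rho\ge\phi$ and $\rho\ge0$, and let $b$ be
an effect. For every effect $a$, compatibility gives $b=h_{11}+h_{21}$ with
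$0\le h_{11}\le a$ and $0\le h_{21}\le e-a$. Therefore
\begin{equation}\label{eq:key}
 (\mu-\rho)(b)\le(\mu-\phi)(h_{11})+\mu(h_{21})
 \le(\mu-\phi)(a)+\mu(e-a)=\mu(e)-\phi(a).
\end{equation}
The first inequality uses $\rho\ge\phi,0$ and the second uses $\mu\ge\phi,0$.
The infimum of the right-hand side over all effects $a$ is $0$, so
$\mu(b)\le\rho(b)$. Every positive element of $E$ is a positive multiple of an
effect, and hence $\mu\le\rho$. Thus $\phi\vee0$ exists for every $\phi$.
Consequently $E^*$ is a lattice, with $\phi\vee\psi=\psi+((\phi-\psi)\vee0)$ and
$\phi\wedge\psi=-((-\phi)\vee(-\psi))$.

\emph{The ``only if'' part.} Let $a,b$ be effects. Both $0$ and $a+b-e$ lie below
both $a$ and $b$, so Lemma~\ref{lem:interp} gives $c\in E$ between these two
pairs. The functions
\[
 h_{11}=c,\qquad h_{12}=a-c,\qquad h_{21}=b-c,\qquad h_{22}=e-a-b+c
\]
are nonnegative and satisfy \eqref{eq:joint}.
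\end{proof}

\begin{remark}
The estimate \eqref{eq:key} is modelled on the textbook proof that the Jordan
decomposition of a signed measure $\phi$ is minimal. If $P$ is the positive set
of a Hahn decomposition and $\rho\ge\phi,0$, then
$\phi^+(B)=\phi(P\cap B)\le\rho(P\cap B)\le\rho(B)$. An effect $a$ that nearly
maximizes $\phi$ plays the part of $P$, and compatibility supplies $h_{11}$ in
place of $P\cap B$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Theorem~\ref{thm:1} gives (ii)$\iff$(iii), and (i)$\implies$(ii) holds by
definition. Assume (ii). We must show that $\ext K$ is closed, which we do by two
standard arguments (cf.\ \cite[II.3.2 and II.4.1]{Alfsen}).

We first show that, for each $f\in E$, the set $U=\{u\in E: u\ge f,\ u\ge0\}$ has
a least element $f^+$. By scaling we may assume $\|f\|\le1$. An order interval
$[g,g+re]$ with $r\ge0$ is the closed ball with center $g+\frac r2e$ and radius
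$\frac r2$, so it is weak$*$ compact by the Banach--Alaoglu theorem. Consider the
balls
\[
 [0,e],\qquad [f,f+2e],\qquad [u-\|u\|e,\,u]\quad(u\in U).
\]
Given $u_1,\dots,u_n\in U$, Lemma~\ref{lem:interp} yields an element between
$\{0,f\}$ and $\{e,u_1,\dots,u_n\}$. It belongs to the first two balls and to
those indexed by $u_1,\dots,u_n$. By compactness all the balls have a common
point, and this point is the least element of $U$.

Since $f$ and $f^+$ are continuous, it now suffices to prove
\begin{equation}\label{eq:boundary}
 \ext K=\bigl\{x\in K: f^+(x)=\max\{f(x),0\}\text{ for all }f\in E\bigr\}.
\end{equation}
If $x=(y+z)/2$ with distinct $y,z\in K$, choose $f\in E$ with $f(y)=1$ and
$f(z)=-1$. Then $f(x)=0$ and $f^+(x)\ge1/2$, so $x$ does not belong to the
right-hand side.

Conversely, let $x\in\ext K$, $f\in E$ and $t>\max\{f(x),0\}$. Let
$C\subset V\times\R$ be the convex hull of $K\times\{0\}$ and the graph of $f$.
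It is compact, because both sets are compact and convex. As $x$ is extreme, the
points of $C$ over $x$ are $(x,\lambda f(x))$ with $0\le\lambda\le1$, so
$(x,t)\notin C$. Strict separation gives a continuous linear functional $\ell$
on $V$ and $r,s\in\R$ such that
\[
 \ell(y)+s\tau<r<\ell(x)+st\qquad\text{for all }(y,\tau)\in C.
\]
Taking $(y,\tau)=(x,0)$ shows that $s>0$. The restriction $u$ of $(r-\ell)/s$ to
$K$ then satisfies $u\ge f$, $u\ge0$ and $u(x)<t$, whence $f^+(x)<t$. Letting $t$
decrease to $\max\{f(x),0\}$ proves \eqref{eq:boundary}.
\end{proof}

\end{document}
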